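\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\square$\medskip}

\newcommand{\ring}[2]{\draw[thick] (#1,#2) ++(100:1 and .35)
  arc (100:440:1 and .35);}
\newcommand{\puzzle}{
  \foreach \x/\h in {0/4.2,2.4/3.1,4.8/2}{
    \ring{\x}{\h}
    \fill (\x+1,\h) circle (2pt);
    \draw[thick] (\x+1,\h)--(\x+2.4,\h)--(\x+2.4,\h-1.33);
    \draw[thick] (\x,\h-.47)--(\x,0);}
  \draw[thick] (0,3.97)--(0,5.3);
  \draw[thick] (7.2,.43)--(7.2,0);
  \draw[thick,dashed] (0,5.3)--(-1.9,5.3)--(-1.9,0);}

\title{The Chinese Rings and the Symmetries of the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~H.~Przytycki and A.~S.~Sikora proved L.~Kauffman's conjecture that the
Chinese Rings puzzle with $n$ columns has complexity $2^{n-1}$. We give a
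short proof of their theorem. The lower bound is read off a single diagram of
the puzzle, labelled by translations and reflections of the integers.
\end{abstract}

\section{Introduction}

Some disentanglement puzzles take a long time to solve even for a player who
knows what to do. The Chinese Rings are the classical example, and we consider
the version shown in Figure~1. Vertical columns $C_1,\dots,C_n$ of decreasing
heights stand on a base, from left to right. For $i<n$, the column $C_i$ is
surrounded by a horizontal ring $R_i$, which is attached to the top of
$C_{i+1}$. The base, the columns and these rings form the {\em body} of the
puzzle. An infinitely elastic {\em loose ring} $L$ surrounds the lowest column
$C_n$. A {\em solution} is a motion of $L$ which avoids the body and ends with
a small round circle far away from it.

\begin{center}
\begin{tikzpicture}[scale=.85]
\puzzle
\ring{7.2}{.9}
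\filldraw[fill=gray!30,thick] (-2.4,-.35) rectangle (8.5,0);
\node[left] at (-1.9,3) {$A$};
\node[left] at (0,.9) {$C_1$};  \node[left] at (2.4,.9) {$C_2$};
\node[left] at (4.8,.9) {$C_3$}; \node[right] at (7.2,1.8) {$C_4$};
\node at (1,4.75) {$R_1$}; \node at (3.4,3.65) {$R_2$};
\node at (5.8,2.55) {$R_3$}; \node[right] at (8.2,.9) {$L$};
\end{tikzpicture}

Figure 1: The puzzle for $n=4$.
\end{center}

To measure the length of a solution, join the top of $C_1$ to the base by an
imaginary arc $A$ running down to the left of all the rings. The
{\em complexity} of a solution is the number of times the loose ring passes
through $A$.

\begin{theorem}\label{main}
For every $n\geq 1$, the least complexity of a solution of the puzzle with $n$
columns is $2^{n-1}$.
\end{theorem}

This was conjectured by Kauffman \cite{K} and proved by Przytycki and Sikora
\cite{PS}. The difficult part is the lower bound. Przytycki and Sikora exchange
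the roles of $L$ and $A$, deform the body into a standard handlebody, and
compute the word which $A$ represents in a free group. They then analyze the
possible cancellations in this word by means of non-crossing pairings of its
letters. Taniyama \cite{T} found a shorter proof, by induction on $n$. At each
step he lifts the puzzle to the universal cover of a solid torus, and finds in
the lifted picture two copies of the next smaller puzzle, both of which have to
be solved.

Our proof of the lower bound needs no deformation of the puzzle, no covering
space, no analysis of words and no induction. We assign to the position of the
loose ring an integer which equals $2^{n-1}$ at the start, equals $0$ at the
end, and changes by one at each pass through $A$. That it is well defined comes
down to four one-line identities.

\medskip
\noindent{\bf Colorings.}\ Representing the group of a knot in a dihedral
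group by labelling its diagram is the idea behind Fox colorings \cite{F}, and
such colorings are known to give lower bounds for numbers of crossing changes,
see \cite{P}. The point of this note is the particular labelling, in which the
rings carry reflections and the columns carry translations. We know of no
earlier use of it for this problem. The upper bound is the known one
\cite{K,PS,T}, and we prove it for completeness.

\section{Proof}

Since the loose ring is elastic, the thickness of the body does not matter, and
we regard the columns and the rings as curves. We begin with a solution of
complexity $2^{n-1}$. Put $R_n=L$.

\begin{proposition}\label{disc}
Each $R_i$ bounds an embedded disc $D_i$ which lies nowhere lower than $R_i$,
has interior disjoint from the body, and meets $A$ transversally in $2^{i-1}$
points.
\end{proposition}

\begin{proof}
Let $T_i$ be the part of $C_i$ above the plane of $R_i$, together with
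$D_{i-1}$ if $i>1$. It is an arc, or a disc with an arc attached to its
boundary. Hence a thin regular neighborhood of $T_i$ in the half-space above
this plane is a ball, which meets the plane in a small disc. The body leaves
the ball only through this small disc. Let $D_i$ be the rest of the boundary of
the ball, together with the flat annulus between the small disc and $R_i$. The
arc $A$ meets $D_1$ once, and for $i>1$ it meets $D_i$ twice for each point of
$A\cap D_{i-1}$.
\end{proof}

Shrinking $L$ across $D_n$ to a tiny circle, and carrying that circle away, is
a solution with $2^{n-1}$ passes through $A$. It remains to show that no
solution has fewer.

Let $G$ be the group of symmetries of $\mathbb Z$, generated by the translation
$t(x)=x+1$ and the reflection $r(x)=-x$. We have
$$r^2=1,\qquad rt^kr=t^{-k},$$
so {\em every conjugate of $t^k$ is $t^k$ or $t^{-k}$}.

Let $\Gamma$ be the graph formed by the body and $A$, with the base shrunk to
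one vertex. We use the Wirtinger presentation (see \cite{F}, or
\cite[\S3.2]{FM} for graphs) in the following form. The vertices and the
undercrossings cut a diagram of $\Gamma$ into arcs. Orient each arc and label
it by an element of $G$. A loop in $\mathbb R^3\setminus\Gamma$ then
{\em reads} a product of labels: whenever it passes behind an arc, it reads the
label if it goes from the left of the arc to its right, and the inverse of the
label otherwise. {\em If a small circle around each crossing and each vertex,
running behind the diagram, reads $1$, then reading is a homomorphism
$\pi_1(\mathbb R^3\setminus\Gamma)\to G$.}

\begin{proposition}\label{label}
There is a homomorphism $\rho:\pi_1(\mathbb R^3\setminus\Gamma)\to G$ which
sends every meridian of $A$ to $t^{\pm1}$ and the initial position of $L$ to
$t^{\pm 2^{n-1}}$.
\end{proposition}

\begin{center}
\begin{tikzpicture}[scale=.85]
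\puzzle
\draw[thick] (7.2,.7)--(7.2,.4);
\foreach \x in {0,2.4,4.8,7.2}{
  \draw[thick] (\x,0)--(3.2,-1.3);
  \draw[thick,->] (\x,0)--(\x,.35);}
\draw[thick,dashed] (-1.9,0)--(3.2,-1.3);
\draw[thick,->] (-1.9,2.1)--(-1.9,2);
\fill (3.2,-1.3) circle (2.5pt);
\node[left] at (-1.9,3) {$t$};
\node[left] at (0,4.95) {$t$};
\node[right] at (2.4,4.05) {$t^2$};
\node[right] at (4.8,2.95) {$t^4$};
\node[right] at (7.2,1.2) {$t^8$};
\node[right] at (0,.9) {$t^{-1}$};
\node[right] at (2.4,.9) {$t^{-2}$};
\node[right] at (4.8,.9) {$t^{-4}$};
\node[left] at (-1,4.2) {$r$}; \node[left] at (1.4,3.1) {$r$};
\node[left] at (3.8,2) {$r$};
\node at (.95,4.75) {$rt^2$}; \node at (3.45,3.6) {$rt^4$};
\node at (5.85,2.5) {$rt^8$};
\end{tikzpicture}

Figure 2: The labelling of $\Gamma$ for $n=4$.
\end{center}

\begin{proof}
View $\Gamma$ from the front and slightly from above, as in Figure~2. For
$i<n$, the ring $R_i$ crosses $C_i$ twice: in front of it at the lower
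crossing, and behind it at the upper one. There are no other crossings. Thus
$C_i$ consists of an upper and a lower arc, and $R_i$ consists of a short arc,
from the upper crossing rightwards to its vertex, and a long arc. We count all
of $C_n$ as an upper arc, and $A$ as a continuation of the upper arc of $C_1$.
Orient the columns upwards, and hence $A$ downwards. With $k=2^{i-1}$, use the
labels
$$
\begin{array}{llcll}
\text{upper arc of }C_i: & t^{k}, &\quad& \text{long arc of }R_i: & r,\\
\text{lower arc of }C_i: & t^{-k}, && \text{short arc of }R_i: & rt^{2k}.
\end{array}
$$
The labels on the rings are involutions, so the rings need no orientation.
Small clockwise circles read
$$
\begin{array}{ll}
\text{at the lower crossing of }R_i: & t^k\cdot r\cdot t^{k}\cdot r=1,\\[2pt]
\text{at the upper crossing of }R_i: & t^k\cdot rt^{2k}\cdot t^{-k}\cdot r=1,\\[2pt]
\text{at the vertex of }R_i: & rt^{2k}\cdot t^{-2k}\cdot r=1,\\[2pt]
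\text{at the base:} &
t^{-1}\cdot\big(t^{-1}t^{-2}\cdots t^{-2^{n-2}}\big)\cdot t^{2^{n-1}}=1.
\end{array}
$$
(In the last line the first factor comes from $A$, and the bracket is empty if
$n=1$.) So the labelling defines a homomorphism $\rho$. A meridian of $A$ reads
a conjugate of $t^{\pm1}$, which is $t^{\pm1}$. The ring $L$ passes once behind
$C_n$ and behind nothing else, so it reads $t^{\pm2^{n-1}}$.
\end{proof}

Now follow the loose ring through any solution. While it misses $A$, its class
in $\pi_1(\mathbb R^3\setminus\Gamma)$ is constant up to conjugation. At each
pass through $A$, this class is multiplied by a meridian of $A$. By
Proposition~\ref{label}, its image under $\rho$ is therefore always a
translation $t^m$. Conjugation does not change $|m|$, and each pass changes
$|m|$ by one. Since $|m|=2^{n-1}$ at the start and $m=0$ at the end, there are
at least $2^{n-1}$ passes. This proves Theorem~\ref{main}.\hfill$\square$

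\medskip
\noindent{\bf Final Remark.} The lower bound holds under looser rules as well.
The loose ring may pass through itself, because only its homotopy class was
used. The graph $\Gamma$ may be deformed by an ambient isotopy, which carries
$\rho$ along. The arc $A$ and the columns may even pass through themselves and
one another: their labels are translations and so commute, and switching a
crossing between two such arcs leaves the labelling valid.

\section{The problem in group theory behind the original proof}

This section is not needed for Theorem~\ref{main}. It shows that the same
group $G$ settles the algebraic problem to which the theorem is reduced in
\cite{PS}.

Let $F_n$ be the free group on $g_1,\dots,g_n$, and define words $a_n\in F_n$
by
$$a_1=g_1,\qquad
a_{n+1}(g_1,\dots,g_{n+1})=a_n(g_1,\dots,g_{n-1},\,g_{n+1}g_ng_{n+1}^{-1}).$$
In \cite{PS} the word $a_n$ represents the arc $A$, a pass multiplies it by a
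conjugate of $g_n^{\pm1}$, and a solution has to bring it into $F_{n-1}$.

\begin{proposition}
If $w_1,\dots,w_m$ are conjugates of $g_n^{\pm1}$ and
$w_1\cdots w_m\,a_n\in F_{n-1}$, then $m\geq2^{n-1}$.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. For $n\geq2$, send $g_n$ to $t$ and the other
generators to $r$. Since $trt^{-1}=t^2r$ and $(t^kr)\,r\,(t^kr)^{-1}=t^{2k}r$,
the image of $a_n$ is
$$a_n(r,\dots,r,t)=a_{n-1}(r,\dots,r,t^2r)=\dots=a_1(t^{2^{n-1}}r)
=t^{2^{n-1}}r.$$
Each $w_j$ is sent to $t^{\pm1}$, and $F_{n-1}$ is sent to $\{1,r\}$. Hence
$m$ numbers equal to $\pm1$ add up to $-2^{n-1}$.
\end{proof}

The pairings of \cite{PS} do more than this: they compute the corresponding
minimum for an arbitrary word (see \cite{BGKM} for the closely related
cancellation norm). For the words which come from the Chinese Rings, one
homomorphism is enough.

\end{document}
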